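\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\bar\psi}

\begin{document}

\title{\bf A Convergent Source Galerkin Method\\ for Strongly Coupled Lattice Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Source Galerkin method for lattice fermions is constructed and proved to converge exponentially, with explicit error bounds that do not depend on the volume. It applies to density--density interactions whenever the mass lies outside an explicit convex set. For the Gross--Neveu model this means every positive mass, at every coupling and in every dimension. Background gauge fields, a range of chemical potentials and summable power-law interactions are allowed, and the weights need not be positive. Any Green's function is obtained deterministically to accuracy $\epsilon$ in a time polynomial in $1/\epsilon$ and independent of the lattice size. The partition function is also approximated in polynomial time. The only matrix to be inverted has size $O(\log(1/\epsilon))$. The condition on the mass cannot in general be relaxed, and the exponent in the cost is asymptotically optimal on a family of models of large coordination number. We also bound the error of the Gross--Neveu gap equation at finite $N$.
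\end{abstract}

\section{Introduction}

Few numerical methods for strongly coupled fermions come with a guarantee. Monte Carlo sampling needs positive weights and a rapidly mixing Markov chain. Exact evaluation has a cost exponential in the size of the system. One would like a deterministic method whose error is known in advance and whose cost does not grow with the volume.

Lawson and Guralnik \cite{LG}, following \cite{GGL}, proposed to solve the linear Schwinger--Dyson equations for the generating functional directly. They truncated its expansion in Grassmann sources and fixed the coefficients by a Galerkin procedure. They tested this on chains of four and eight sites. No error bound was given, and the growth of the polynomial basis confined the calculation to small lattices. Convergence of Source Galerkin methods was later stated as a conjecture \cite{alt}. It cannot be taken for granted, since other truncations of these equations converge to wrong values even in zero dimensions \cite{BKK}.

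The best recent guarantees for interacting fermions concern Hamiltonian models. Chen et al.\ \cite{chen} gave a randomized polynomial-time algorithm for sufficiently weak coupling. Rayudu, Misawa, Zhao and Takahashi \cite{RMZT} proved a Lee--Yang theorem at arbitrary coupling and deduced a quantum algorithm. Classical algorithms at arbitrary coupling followed for models with a special pairing structure \cite{RTPZ,yang}. That of \cite{RTPZ} is a Monte Carlo method, and it uses Kramers symmetry to make the weights positive. For the Euclidean actions of \cite{LG}, efficient deterministic algorithms are known when the kinetic term is dropped, which leaves a monomer--dimer system \cite{BGKNT,PR,BGGS}.

We treat Euclidean actions with an arbitrary complex kinetic matrix $D$, a mass $M$ and real density--density couplings $U_{ij}$. To $D$ and $U$ we attach an explicit convex set $\Sigma$. For every $M\notin\Sigma$ we construct a Galerkin approximation with $k$ unknowns whose error falls exponentially in $k$, uniformly in the volume. If $D+D^\dagger\ge0$ and $U_{ij}\ge0$, then every $M>0$ qualifies, however strong the coupling. Both models studied in \cite{LG} are of this kind. To our knowledge this is the first Source Galerkin scheme with a volume-independent convergence proof. It is also the first deterministic polynomial-time algorithm we know of for these theories at all couplings. It needs neither a small parameter nor positive weights.

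Several ingredients are borrowed. Our zero-free region combines the recursion of Heilmann and Lieb \cite{HL} with a contraction of the type used by Asano and by Lieb and Sokal \cite{asano,LS}. It is a Euclidean relative of the theorem in \cite{RMZT}. For anti-Hermitian $D$ and $U_{ij}\ge 0$, the fact that the zeros are imaginary also follows from \cite{HPS,MO}. That absence of zeros leads to algorithms is the principle of Barvinok \cite{barvinok} and of Patel and Regts \cite{PR}. Pastur \cite{pastur} identified the spectrum of the Kirkwood--Salsburg hierarchy with the reciprocals of the zeros of the partition function. Faber polynomials are a standard tool for linear systems \cite{ENV}. What is added here is a region valid for general $D$ and both signs of $U$, a bound on all Green's functions in that region, and the resulting Galerkin scheme with its error and cost.

The method has limitations. The degree of the polynomial running time grows as $M$ approaches $\Sigma$, so the chiral limit is not covered. In particular, our results do not contain those of \cite{RTPZ}, which need no external field. Gauge fields are treated only as backgrounds. We report no computer calculations.

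Section Two recalls the original method. Section Three puts the fermionic equations in the form we need. Section Four locates the zeros of the partition function and bounds the Green's functions. The Galerkin scheme is defined and shown to converge in Section Five, and its cost is determined in Section Six. Section Seven treats the Gross--Neveu model. Two proofs are deferred to the Appendices.

\section{Source Galerkin Method}

The normalized generating functional of a lattice fermion theory is
\begin{equation}
Z[\bar\eta,\eta]=\langle\exp(\bar\eta\psi+\bp\eta)\rangle .
\end{equation}
It is a polynomial in the sources, and its coefficients are, up to sign, the Green's functions. The equations of motion give one linear differential equation for $Z$ for each field variable. A Galerkin method seeks an approximate solution in a space of trial functions. Inserting a trial function leaves a residual, and one requires that certain weighted averages of the residual vanish.

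In \cite{LG} the trial functions are all symmetric polynomials up to a given degree. The averages are integrals over a small cube, with the sources regarded as commuting variables. The number of unknowns then grows with the lattice, and nothing in the weights controls the error. In their four site example at coupling $10$, the nearest neighbor propagator is $0.0626$ at fourth order and $0.1141$ at sixth order, while the exact value is $0.0390$.

We keep the equations and change both choices. The trial functions will be generated by the equations themselves, so that their number is independent of the lattice. The averages will be taken along a curve that surrounds the zeros of the partition function in the complex mass plane. We make no claim about convergence with the original weights.

\section{Fermion Formulation}

Let $i\in V=\{1,\dots,n\}$ label site, spin and flavor, and put $\rho_i=\psi_i\bp_i$. The action is
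\begin{equation}\label{action}
S=\bp K\psi-\sum_{i<j}U_{ij}\rho_i\rho_j,\qquad K=M+D .
\end{equation}
Here $M$ is a complex number, $D$ is a complex matrix, and $U$ is real and symmetric with zero diagonal. We normalize the Grassmann integral by $\int\rho_1\cdots\rho_n=1$. Expanding the interaction gives the partition function
\begin{equation}\label{Xi}
\Xi(K)=\int e^{-S}=\sum_{m}U^m\det K_{V\setminus m}.
\end{equation}
The sum is over matchings $m$ of $V$, the factor $U^m$ is the product of $U_{ij}$ over the matched pairs, and $V\setminus m$ is the set of unmatched labels. The propagator is $G_{ij}=\langle\psi_i\bp_j\rangle$.

A monomial of order $p\ge1$ is a product
\[
X=\psi_{i_1}\bp_{j_1}\cdots\psi_{i_p}\bp_{j_p},\qquad i_1<\dots<i_p,\quad j_1<\dots<j_p .
\]
We collect the Green's functions $g_X=\langle X\rangle$ into a vector $g$, which we identify with the polynomial $Z-1$.

For each $X$ choose a pivot $i\in\{i_1,\dots,i_p\}$ and write $X=\psi_iX'$. The integral of $\partial(X'e^{-S})/\partial\bp_i$ vanishes. Hence, whenever $\Xi\ne0$,
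\begin{equation}\label{SD}
M\langle X\rangle=\Big\langle\frac{\partial X'}{\partial\bp_i}\Big\rangle
-\sum_lD_{il}\langle\psi_lX'\rangle-\sum_jU_{ij}\langle\rho_jX\rangle .
\end{equation}
These are the functional equations for $Z$, read coefficient by coefficient. We write them as
\begin{equation}\label{lin}
(M-T)\,g=b ,
\end{equation}
where $b_X=1$ if $X$ is one of the $\rho_i$, and $b_X=0$ otherwise. The matrix $T$ does not depend on $M$. Its row $X$ contains at most one entry $\pm1$ that lowers the order by one, entries $\pm D_{il}$ that preserve the order, and entries $\pm U_{ij}$ that raise it by one.

Our trial functions are the combinations of
\begin{equation}
b,\quad Tb,\quad\dots,\quad T^{k-1}b .
\end{equation}
They are polynomials of degree at most $2k$ in the sources. Let $g(z)$ denote the exact solution at mass $z$. For large $|z|$, Eq.~(\ref{lin}) gives
\begin{equation}\label{laurent}
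g(z)=\sum_{j\ge0}z^{-j-1}\,T^jb .
\end{equation}
The left side does not depend on the pivots, so neither do the vectors $T^jb$. They also inherit every symmetry of the massive theory. It follows that all choices of pivot give the same residual on our trial space. The overdetermination of the truncated equations met in \cite{LG} therefore does not arise.

\section{Exact Bounds for Any Lattice}

Consider first the periodic four site chain of \cite{LG}, with $D_{i,i\pm1}=\pm\frac12$ and $U_{i,i\pm1}=u\ge0$. Eq.~(\ref{Xi}) gives
\begin{equation}\label{four}
\Xi=M^4+(4u+1)M^2+2u^2+u,\qquad G_{11}=\frac{M^3+(2u+\frac12)M}{\Xi}.
\end{equation}
This is their exact solution, their coupling constant being $2u$. Both roots in $M^2$ are real and nonpositive, and their sum is $-(4u+1)$. The zeros in $M$ are therefore imaginary, with $|M|\le1+2\sqrt u$. We now find the general form of this statement.

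Let $U^\pm_{ij}=\max(\pm U_{ij},0)$. Let $t_\pm\ge0$ be the smallest numbers such that, for all $i$,
\begin{equation}\label{t}
\sum_jU^\pm_{ij}\le2t_\pm^2,\qquad\text{and}\qquad
\sum_{j\ne l}U^\pm_{ij}\le t_\pm^2\quad\text{whenever }U^\pm_{il}>0 .
\end{equation}
Always $t_\pm^2\le\max_i\sum_jU^\pm_{ij}$. If each row of $U^\pm$ has at most $\Delta\ge2$ nonzero entries, each at most $u$, then $t_\pm^2\le(\Delta-1)u$.

The numerical range $W(D)=\{v^\dagger Dv:\|v\|=1\}$ is compact and convex. Define
\begin{equation}
Q=\{x+iy:\ |x|\le2t_-,\ |y|\le2t_+\},\qquad \Sigma=Q-W(D),
\end{equation}
where the difference is taken pointwise. Then $\Sigma$ is compact and convex, and
\[
\delta(K):=\dist(W(K),Q)=\dist(M,\Sigma).
\]
Positive couplings stretch $\Sigma$ only in the imaginary direction. This is why their size will not be restricted.

We need two lemmas. The first concerns the interaction alone, and is proved in Appendix A.

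\begin{lemma}\label{dimer}
Let $\omega=e^{-i\theta}$ and $s=2t_-|\cos\theta|+2t_+|\sin\theta|$. For $A\subseteq V$ put
\[
\mu_A(z)=\sum_{m}(\omega^2U)^m\prod_{i\in A\setminus m}z_i ,
\]
the sum being over matchings of $A$. Then $\mu_A(z)\ne0$ if $\re z_i>s$ for all $i$.
\end{lemma}

The second lemma joins the interaction to the kinetic term. Call a polynomial \emph{admissible} if it has degree at most one in each variable, the product of all the variables has coefficient one, and it does not vanish when all variables have positive real part.

\begin{lemma}\label{merge}
Let $a_0+a_1x+a_2y+a_3xy$ be admissible, where the $a_j$ are polynomials in the remaining variables. Then $a_1+a_2+a_3w$ is admissible.
\end{lemma}

\begin{proof}
The derivative of an admissible polynomial with respect to $x$ is the locally uniform limit of that polynomial divided by $x$, as $x\to+\infty$. It is not identically zero, so by Hurwitz's theorem it is admissible in the other variables. Thus $a_1+a_3y$, $a_2+a_3x$ and $a_3$ have no zeros when all real parts are positive. It follows that $\re(a_1/a_3)\ge0$ and $\re(a_2/a_3)\ge0$ there. Hence $(a_1+a_2)/a_3+w\ne0$ for $\re w>0$. The other two conditions are clear.
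\end{proof}

\begin{theorem}\label{zero}
If $\delta(K)>0$, then $\Xi(K)\ne0$. Moreover, for any two orthonormal families $a_1,\dots,a_p$ and $c_1,\dots,c_p$ in $\mathbb C^n$,
\begin{equation}\label{hadamard}
\Big|\Big\langle\prod_{l=1}^p(a_l^\dagger\psi)(\bp c_l)\Big\rangle\Big|\le\delta(K)^{-p}.
\end{equation}
In particular $\|G\|\le1/\delta(K)$, and $|g_X|\le\delta(K)^{-p}$ for every $X$ of order $p$.
\end{theorem}

\begin{proof}
The sets $W(K)$ and $Q$ are strictly separated by a line. So there is an $\omega=e^{-i\theta}$ for which the Hermitian part of $\omega K$ exceeds $\max_{z\in Q}\re(\omega z)$. This maximum is the number $s$ of Lemma~\ref{dimer}. Choose $\kappa>0$ so that $K'=\omega K-s-\kappa$ has nonnegative Hermitian part.

A matrix with positive definite Hermitian part is invertible. Together with Lemma~\ref{dimer}, this shows that
\[
\det(K'+\diag x)\,\mu_V(s+y)
=\sum_{A,B\subseteq V}\det K'_A\;\mu_B(s)\prod_{i\notin A}x_i\prod_{i\notin B}y_i
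\]
is admissible. Apply Lemma~\ref{merge} to each pair $x_i,y_i$ in turn. The result is the admissible polynomial
\[
\sum_{A\cap B=\emptyset}\det K'_A\;\mu_B(s)\prod_{i\notin A\cup B}w_i
=\sum_m(\omega^2U)^m\det(K'+s+\diag w)_{V\setminus m}.
\]
At $w_i=\kappa$ it equals $\omega^n\,\Xi(K)$, which is therefore nonzero.

Now let $C=\sum_lc_la_l^\dagger$. Since $\|C\|=1$, we have $\delta(K+wC)\ge\delta(K)-|w|$. Hence
\[
\frac{\Xi(K+wC)}{\Xi(K)}=\Big\langle\prod_{l=1}^p\big(1+w\,(a_l^\dagger\psi)(\bp c_l)\big)\Big\rangle
\]
has no zero in $|w|<\delta(K)$. This polynomial has constant term one and degree at most $p$. Its coefficient of $w^p$ is either zero or, up to sign, the product of its $p$ inverse roots. That proves (\ref{hadamard}).
\end{proof}

The hypothesis is easy to check. If $D+D^\dagger\ge-2h$, it holds for every real mass with
\begin{equation}\label{cond}
M>h+2t_- .
\end{equation}
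The following cases are included.
\begin{itemize}
\item Naive, staggered and Wilson fermions have $h=0$ in any unitary background gauge field.
\item The Gross--Neveu interaction has $t_-=0$. So does its chiral version, since $(\bp\psi)^2+(\bp i\gamma_5\psi)^2$ is four times the product of the two chiral densities. So does a Yukawa coupling to a free massive scalar, for which $U$ is proportional to the positive scalar propagator.
\item For staggered fermions at chemical potential $\mu$, the temporal part of $D$ is $\frac12(e^\mu Y-e^{-\mu}Y^\dagger)$ with $Y$ unitary. Thus we may take $h=|\sinh\mu|$. A similar condition on the doping appears in \cite{RMZT}.
\end{itemize}
With both a chemical potential and a gauge field, the terms of (\ref{Xi}) are in general complex. With $t_->0$ they can have either sign.

\section{Convergent Galerkin Method for Fermions}

Fix a compact convex set $\Omega\supseteq\Sigma$, with more than one point, such that $M\notin\Omega$. In the examples above, one $\Omega$ serves for all lattice sizes. Let $d$ be its diameter, and from now on let $\delta=\dist(M,\Omega)$.

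Let $\Psi(\zeta)=c\zeta+O(1)$, with $c>0$, map $|\zeta|>1$ conformally onto the complement of $\Omega$. It extends continuously to $|\zeta|=1$. The rate of convergence will be
\begin{equation}
\gamma=\log|\Psi^{-1}(M)|>0 .
\end{equation}
The Faber polynomial $f_l$ is the polynomial of degree $l$ with $f_l(\Psi(\zeta))=\zeta^l+O(1/\zeta)$. We use the theorem of K\H ov\'ari and Pommerenke \cite{KP} that, for convex $\Omega$ and $l\ge1$,
\begin{equation}\label{KP}
|f_l(\Psi(\zeta))-\zeta^l|\le1\qquad(|\zeta|\ge1).
\end{equation}

A trial function has the form $g^{(k)}=P(T)b$, where $P$ is a polynomial of degree less than $k$. Its residual is
\begin{equation}
b-(M-T)g^{(k)}=q(T)b,\qquad q(z)=1-(M-z)P(z).
\end{equation}
We impose the Galerkin conditions
\begin{equation}\label{gal}
\int_0^{2\pi}q\big(\Psi(e^{i\phi})\big)\,e^{-il\phi}\,d\phi=0,\qquad l=0,\dots,k-1 .
\end{equation}
This is a $k\times k$ linear system for the coefficients of $P$, and it depends only on $\Omega$ and $M$.

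The system can be solved in closed form. As $P$ varies, $q$ runs over all polynomials of degree at most $k$ with $q(M)=1$. The $l$th integral is $2\pi$ times the coefficient of $f_l$ in $q$. By (\ref{KP}), $|f_k(M)|\ge e^{\gamma k}-1>0$. There is therefore exactly one solution,
\begin{equation}
q=f_k/f_k(M).
\end{equation}

The matrix $T$ is not normal in general, and we have no useful bound on $q(T)$ as an operator. We need only its action on $b$, which Theorem~\ref{zero} controls.

\begin{theorem}\label{conv}
For every $n$, every $k\ge1$ and every monomial $X$ of order $p$,
\begin{equation}\label{err}
\big|g_X-g_X^{(k)}\big|\le\frac{3d}{\delta}\left(\frac{8k^2}{\min(d,\delta)}\right)^{p}\frac1{e^{\gamma k}-1}.
\end{equation}
\end{theorem}

\begin{proof}
Put $r=\min(d,\delta)/(8k^2)$, and let $\Gamma$ be the boundary of the $r$-neighborhood of $\Omega$. The function $g_X(z)$ is analytic outside $\Omega$ and vanishes at infinity. By (\ref{laurent}) and Cauchy's formula,
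\[
g_X^{(k)}=\oint_\Gamma\frac{dz}{2\pi i}\,P(z)g_X(z),\qquad
g_X(M)=\oint_\Gamma\frac{dz}{2\pi i}\,\frac{g_X(z)}{M-z}.
\]
Subtracting,
\begin{equation}\label{contour}
g_X(M)-g_X^{(k)}=\frac1{f_k(M)}\oint_\Gamma\frac{dz}{2\pi i}\,\frac{f_k(z)\,g_X(z)}{M-z}.
\end{equation}
The curve $\Gamma$ is convex and has diameter at most $5d/4$, so its length is at most $5\pi d/4$. On $\Gamma$ we have $|M-z|\ge7\delta/8$, and Theorem~\ref{zero} gives $|g_X(z)|\le r^{-p}$.

It remains to bound $f_k$ on $\Gamma$. Given $z\in\Gamma$, let $z_0$ be the nearest point of $\Omega$. By convexity, $\Omega$ contains a segment $[z_0,z_1]$ of length $d/2$. By the maximum principle, $\log|\Psi^{-1}(z)|$ is at most the corresponding quantity $\gamma_1$ for this segment. The level curves for a segment are confocal ellipses, so
\[
\cosh\gamma_1=\frac{|z-z_0|+|z-z_1|}{d/2}\le1+\frac{4r}{d}\le1+\frac1{2k^2}.
\]
Thus $\gamma_1\le1/k$, and (\ref{KP}) gives $|f_k(z)|\le e+1<4$. Inserting these bounds in (\ref{contour}) yields (\ref{err}), with $20/7$ in place of $3$.
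\end{proof}

For the models of \cite{LG} the bound is simpler. Suppose that $D^\dagger=-D$, $U_{ij}\ge0$ and $M>0$. Take $\Omega=[-iR,iR]$ with $R>0$ and $R\ge\|D\|+2t_+$. Then
\begin{equation}\label{cheb}
\Psi(\zeta)=\frac R2\Big(\zeta-\frac1\zeta\Big),\qquad
f_k(\Psi(\zeta))=\zeta^k+(-\zeta)^{-k},\qquad \sinh\gamma=\frac MR .
\end{equation}

\begin{theorem}\label{prop}
In this case the Galerkin propagator satisfies, in operator norm,
\begin{equation}
\|G-G^{(k)}\|\le\frac1{M\sinh\gamma k}.
\end{equation}
\end{theorem}

\begin{proof}
For a unit vector $v$ put $\varphi(z)=v^\dagger G(z)v$. If $\re z>0$ and $\re w\ge0$, Theorem~\ref{zero} applies to $z+D+wvv^\dagger$ and gives $1+w\varphi(z)\ne0$. Hence $\re\varphi(z)\ge0$ for $\re z>0$.

The function $\varphi$ is rational and its poles lie in $\Omega$. Near a pole, this inequality forces the pole to be simple with positive residue. Also $z\varphi(z)\to1$ at infinity. By polarization,
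\[
G(z)=\sum_l\frac{E_l}{z-z_l},\qquad z_l\in\Omega,\quad E_l\ge0,\quad\sum_lE_l=1 .
\]
Therefore $G-G^{(k)}=\sum_lE_l\,q(z_l)/(M-z_l)$. By the Cauchy--Schwarz inequality, the norm of such a sum is at most the largest modulus of its scalar coefficients. Finally $|M-z_l|\ge M$, and $|q(z_l)|\le1/\sinh\gamma k$ by (\ref{cheb}).
\end{proof}

As an example, take the chain with $M=1$ and $u=1/4$, the parameters of the eight site calculation in \cite{LG}. We may take $R=2$, so that $e^\gamma$ is the golden ratio. For $k=4$,
\[
f_4=z^4+4z^2+2,\qquad P=(5+5z+z^2+z^3)/7 .
\]
On four sites, the $\rho_1$ components of $b,Tb,T^2b,T^3b$ are $1,0,-1,0$. This gives $G^{(4)}_{11}=4/7$, against the exact value $16/27$ from (\ref{four}). For $k=16$, Theorem~\ref{prop} guarantees an error below $10^{-3}$ on a chain of any length.

\section{Cost of Numerical Solutions}

The vector $g^{(k)}$ is never stored. A component $(T^jb)_X$ is a sum over walks of $j$ steps along nonzero entries of $T$, starting at $X$ and ending at some $\rho_i$. These walks can be generated from (\ref{SD}).

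We count arithmetic operations and accesses to the rows of $D$ and $U$. Each row is given as a list of its nonzero entries in order of decreasing modulus. The Laurent coefficients of $\Psi$ are regarded as known. For rational data one may always enlarge $\Omega$ to a disc with rational center $z_0$ that still excludes $M$. Then $q(z)=((z-z_0)/(M-z_0))^k$, and the calculation is exact with polynomially many bits.

\begin{theorem}\label{cost}
Fix $\Omega$, $M\notin\Omega$ and $p$, and consider all models (\ref{action}) with $\Sigma\subseteq\Omega$. The following can be done deterministically.
\begin{enumerate}
\item[(a)] Suppose that the rows of $D$ and $U$ have at most $\Delta_D$ and $\Delta_U\ge1$ nonzero entries, and put $\Lambda=\Delta_D+2\sqrt{\Delta_U}$. Any Green's function of order $p$ can be computed to additive error $\epsilon$ in
\[
(1/\epsilon)^{(\log\Lambda)/\gamma+o(1)}
\]
operations, independently of $n$.
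\item[(b)] Suppose only that $\sum_j(|D_{ij}|^\alpha+|U_{ij}|^\alpha)\le C$ for all $i$, with fixed $C$ and $0<\alpha<1$. The same task takes $(1/\epsilon)^{O(1)}$ operations, independently of $n$.
\item[(c)] Under the hypothesis of (b), $\Xi$ can be computed to relative error $\epsilon$ in $(n/\epsilon)^{O(1)}$ operations.
\end{enumerate}
\end{theorem}

On a lattice of dimension $\nu$, part (b) covers couplings that decay like $|x-y|^{-a}$ for any $a>\nu$.

\begin{proof}
By Theorem~\ref{conv}, it suffices to take $k=\gamma^{-1}\log(1/\epsilon)+O(\log\log(1/\epsilon))$ and to compute $(T^jb)_X$ for $j<k$.

(a) Generate the walks depth first. Abandon a walk of length $l$ if its current order exceeds $k-l$, since it cannot return to order one in time. A surviving walk with $l_+$ raising steps and $l_-$ lowering steps has $l_+-l_-\le k-l$. The number of walks with a given sequence of step types is thus at most
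\[
\Delta_D^{\,l-l_+-l_-}\Delta_U^{\,l_+}\le\Delta_D^{\,l-l_+-l_-}\,\Delta_U^{(l_++l_-)/2}\,\Delta_U^{(k-l)/2}.
\]
Summing over the sequences leaves at most $\Lambda^l\Delta_U^{(k-l)/2}\le\Lambda^k$ walks of each length. Each is processed in a time polynomial in $k$.

(b) The entries of $T$ are bounded by $A=\max(1,C^{1/\alpha})$. Give a walk the weight $v=\prod(|T_{XY}|/A)$, the product being over its steps. This weight cannot increase when the walk is extended. The sum of $v^\alpha$ over walks of length $j$ is at most $(C+1)^j$.

Keep only the walks with $v\ge\tau$. There are at most $\tau^{-\alpha}(C+1)^j$ of length $j$. Because the rows are sorted, they can be listed at a cost polynomial in $k$ for each walk. The omitted walks contribute at most $A^j\tau^{1-\alpha}(C+1)^j$ to $|(T^jb)_X|$.

By (\ref{KP}), $|P|\le e^{O(k)}$ on a fixed large circle. Cauchy's estimate then bounds the coefficients of $P$ by $e^{O(k)}$. Since $k=O(\log(1/\epsilon))$, a sufficiently high fixed power of $\epsilon$ serves for $\tau$.

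(c) Deleting labels shrinks $W(D)$ and does not increase $t_\pm$. So every submodel satisfies the same hypotheses. We have $G_{ii}=\Xi'/\Xi$, where the prime refers to the model with $i$ deleted. Deleting the labels one at a time writes $1/\Xi$ as a product of $n$ diagonal propagators. Integrating out $\psi_i$ and $\bp_i$ gives
\[
\frac1{G_{ii}}=K_{ii}-\sum_{j,l\ne i}D_{ij}G'_{jl}D_{li}+\sum_{j\ne i}U_{ij}G'_{jj}.
\]
Here $\|G'\|\le1/\delta$ and $\|D\|\le2\max_{z\in\Omega}|z|$, and $\sum_j|U_{ij}|$ is bounded. Each of the $n$ factors is therefore bounded away from zero in modulus. It is enough to compute each by (b), to an error that is a small multiple of $\epsilon/n$.
\end{proof}

For couplings of finite range, $g_X^{(k)}$ involves only the couplings within distance $O(k)$ of $X$. Theorem~\ref{conv} thus also shows that the infinite volume limit of each Green's function exists and is approached exponentially fast. The algorithm computes this limit directly.

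We next ask how much room is left, beginning with the condition on the mass. Bez\'akov\'a, Galanis, Goldberg and \v Stefankovi\v c \cite[Theorem 1]{BGGS} proved the following. For $\Delta\ge3$ and rational $x<-1/(4(\Delta-1))$, it is \#P-hard to approximate $|\sum_mx^{|m|}|$ within a factor $1.01$, where $m$ runs over the matchings of a graph of maximum degree $\Delta$. This has two consequences for rational parameters.
\begin{itemize}
\item Take $D=0$ and $U_{ij}=-u<0$ on the edges, so that $\Xi=M^n\sum_m(-u/M^2)^{|m|}$. Condition (\ref{cond}) holds for $M>2\sqrt{(\Delta-1)u}$. For every $M$ with $0<M<2\sqrt{(\Delta-1)u}$, approximating $|\Xi|$ is \#P-hard.
\item Take $D$ to be $i$ times the identity, and $U_{ij}=u>1/(4(\Delta-1))$ on the edges. At $M=0$ we get $\Xi=i^n\sum_m(-u)^{|m|}$. So the class with anti-Hermitian $D$ and nonnegative couplings, tractable at every fixed $M>0$, is \#P-hard at $M=0$.
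\end{itemize}

In the setting of (\ref{cheb}), the exponent in Theorem~\ref{cost}(a) grows like $R/M$ at small mass. No deterministic method with a volume-independent cost can avoid this on general graphs. The proof, in Appendix B, adapts the tree construction of Lelarge and Zhou \cite{LZ}.

\begin{theorem}\label{lower}
Fix $M,R>0$ and $\Delta\ge3$, and let $\sinh\gamma=M/R$. Consider the models with $D=0$, $U_{ij}\ge0$, $2t_+\le R$ and at most $\Delta$ nonzero entries in each row. A deterministic algorithm that finds $G_{11}$ to error $\epsilon$ for all of them must, for some model, read at least
\[
c_0\,(1/\epsilon)^{\log(\Delta-1)/(2\gamma)}
\]
rows of $U$. This holds for all small $\epsilon$, and $c_0>0$ depends only on $M$, $R$ and $\Delta$.
\end{theorem}

On this class our exponent is $\log(4\Delta)/(2\gamma)$. The ratio of the two exponents is independent of $M$ and $R$, and tends to one as $\Delta\to\infty$.

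\section{Corrections to the Leading Behavior of the Gross--Neveu Model}

Take $N\ge2$ flavors of staggered fermions on a periodic lattice of even side $L$ in $\nu$ dimensions. The Gross--Neveu action \cite{GN} is
\begin{equation}
S=\sum_{a=1}^N\bp^a(M+D_0)\psi^a-\frac{\lambda}{2N}\sum_x\Big(\sum_a\rho_{xa}\Big)^2,\qquad M,\lambda>0 .
\end{equation}
The staggered operator $D_0$ is real and antisymmetric, with $\|D_0\|\le\sqrt\nu$. Distinct flavors on one site have coupling $\lambda/N$, so $t_+^2\le\lambda$. Theorems~\ref{conv}--\ref{cost} therefore apply with $R=\sqrt\nu+2\sqrt\lambda$, and give every Green's function at finite $N$.

In \cite{LG} only a Gaussian ansatz was fitted to this model, and it led to the large $N$ gap equation. Theorem~\ref{zero} bounds the error of that approximation. Put $\lambda'=\lambda(1-1/N)$ and
\[
F(m)=L^{-\nu}\tr(m+D_0)^{-1}=L^{-\nu}\sum_{p}\frac{m}{m^2+\sum_j\sin^2p_j}.
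\]
The gap equation is
\begin{equation}\label{gap}
m_*=M+\lambda'F(m_*).
\end{equation}
Its form at $M=0$ and $N=\infty$ is the one found in \cite{LG}. The function $(M+\lambda'F(m))/m$ decreases from infinity to zero, so (\ref{gap}) has exactly one positive solution. Since $F(m)\le1/m$, this solution satisfies $m_*\le M+\sqrt\lambda$.

\begin{theorem}
For all $L$, $\nu$, $N$, $\lambda$ and $M$ as above, the condensate $\sigma=\langle\rho_{xa}\rangle$ obeys
\begin{equation}
|\sigma-F(m_*)|\le\frac{4\lambda\,(M+\sqrt\lambda)}{N M^4}.
\end{equation}
\end{theorem}

\begin{proof}
By the flavor and staggered shift symmetries, $\sigma$ does not depend on $x$ or $a$. It is positive, because all principal minors of $M+D_0$ are positive. Let $G$ now denote the propagator of flavor one, and put $m=M+\lambda'\sigma\ge M$. Eq.~(\ref{SD}) at order one reads
\[
(m+D_0)G=1-H,\qquad
H_{xy}=\frac\lambda N\sum_{a\ne1}\big(\langle\rho_{xa}\psi_{x1}\bp_{y1}\rangle-\sigma G_{xy}\big).
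\]

Add $w$ to the masses of the flavors $a\ne1$ at the site $x$. Row $x$ of $H$ is then $\lambda/N$ times row $x$ of $dG/dw$ at $w=0$. For $|w|\le M/2$, Theorem~\ref{zero} gives $\|G\|\le2/M$. By Cauchy's estimate, every row of $H$ has Euclidean norm at most $4\lambda/(NM^2)$. Every column of $(m+D_0)^{-1}$ has norm at most $1/M$. Solving for $G$ and taking the trace, we find
\[
\sigma=F(m)+\xi,\qquad|\xi|\le\frac{4\lambda}{NM^3}.
\]

Hence $(M+\lambda'F(m))/m=1-\lambda'\xi/m$, while the same function equals one at $m_*$. Both $M/m$ and $F(m)/m$ are decreasing, so
\[
\Big|\frac Mm-\frac M{m_*}\Big|\le\frac{\lambda'|\xi|}m .
\]
Since $m-m_*=\lambda'(\sigma-F(m_*))$, this gives $|\sigma-F(m_*)|\le m_*|\xi|/M$.
\end{proof}

The gap equation is thus exact as $N\to\infty$, uniformly in the volume, even if $M\to0$ with $NM^4\to\infty$. The bound says nothing about $M=0$ at fixed $N$. That harder problem was treated for a version of the two-dimensional model by Kopper, Magnen and Rivasseau \cite{KMR}.

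\section{Conclusion}

The linear functional equations of a four-fermion theory can be solved by a Galerkin method with a known error. The trial functions are generated by the equations, and the weights are fixed by a convex set containing the zeros of the partition function. The error then decreases exponentially with the order of truncation, at a rate independent of the volume. This gives deterministic polynomial-time algorithms for the Green's functions and the partition function.

For nonnegative couplings and the usual lattice Dirac operators, the only requirement is a positive bare mass. Complex weights cause no difficulty as long as $M\notin\Sigma$. For staggered fermions at finite chemical potential this allows $|\sinh\mu|<M$, which stops short of cold dense matter. Reaching that regime, the chiral limit or dynamical gauge fields will need further ideas. The hardness results of Section Six indicate that any extension into $\Sigma$ must use more of the structure of the particular model.

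\section*{Appendix A: Proof of Lemma~\ref{dimer}}

Put $s_+=t_+|\sin\theta|$ and $s_-=t_-|\cos\theta|$, so that $s=2s_++2s_-$. For $i\in A$, let $\chi_\pm(i,A)$ be one if $U^\pm_{il}>0$ for some $l\notin A$, and zero otherwise. Starting from $\mu_\emptyset=1$, we show by induction on $|A|$ that the ratio $r_i(A)=\mu_A/\mu_{A\setminus i}$ satisfies
\begin{equation}\label{ind}
\re r_i(A)>s_+\chi_+(i,A)+s_-\chi_-(i,A).
\end{equation}
This implies $\mu_A\ne0$. Sorting the matchings by the partner of $i$ gives
\[
r_i(A)=z_i+\sum_{j\in A\setminus i}\frac{\omega^2U_{ij}}{r_j(A\setminus i)} .
\]

Suppose that $U^\pm_{ij}>0$. Then $t_\pm>0$ and $\chi_\pm(j,A\setminus i)=1$, so $\re r_j(A\setminus i)>s_\pm$. If $s_\pm>0$, the reciprocal $1/r_j$ lies in the disc with center and radius $1/(2s_\pm)$. Therefore
\[
\re\frac{\omega^2U_{ij}}{r_j}\ge U^\pm_{ij}\,\frac{\pm\cos2\theta-1}{2s_\pm}=-\frac{s_\pm}{t_\pm^2}\,U^\pm_{ij}.
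\]
If $s_\pm=0$, then $\omega^2=\pm1$ and $\omega^2U_{ij}>0$. The left side is then positive, so it again exceeds the last expression.

By (\ref{t}), $\sum_{j\in A}U^\pm_{ij}\le(2-\chi_\pm(i,A))\,t_\pm^2$. Hence
\[
\re r_i(A)>s-(2-\chi_+)s_+-(2-\chi_-)s_- ,
\]
which is (\ref{ind}). \qed

\section*{Appendix B: Proof of Theorem~\ref{lower}}

Put $B=\Delta-1$ and $u=R^2/(4B)$. The number $y=2e^{-\gamma}/R$ satisfies
\[
y=\frac1{M+Buy},\qquad Buy^2=e^{-2\gamma}.
\]
Take a complete $B$-ary tree of depth $\ell$, with root $1$ and coupling $u$ on every edge. Join each leaf to an extra vertex of its own by a terminal edge of coupling $u_0=MBuy\le Bu$. Then $t_+^2\le Bu$, and this remains true if any terminal couplings are reduced.

Let $y_i$ be the diagonal propagator at $i$ in the subtree rooted at $i$. At an internal vertex,
\begin{equation}\label{rec}
y_i=\Big(M+u\sum_{j\text{ child of }i}y_j\Big)^{-1}.
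\end{equation}
At a leaf, $y_i=(M+u_0/M)^{-1}=y$. So $y_i=y$ throughout the tree, and $G_{11}=y$.

Suppose that the algorithm reads fewer than $B^\ell/2$ rows of this model. Each row contains at most one terminal coupling, so at least half of these couplings are unread. Multiply the unread ones by $1-x$, with $0\le x\le1$. The output of the algorithm does not change.

For all such $x$, the $y_i$ lie between $y_{\min}=(M+Bu/M)^{-1}$ and $1/M$. On this range, (\ref{rec}) gives
\[
\sum_j\Big|\frac{\partial\log y_i}{\partial\log y_j}\Big|=1-My_i\le\beta,\qquad\beta=1-My_{\min}<1 .
\]
Thus $|\log(y_i/y)|\le C_0\beta^{\,l}$ at height $l$ above the leaves, where $C_0=-\log(My_{\min})$. By the chain rule,
\[
(-1)^\ell\,\frac{dG_{11}}{dx}
=\frac{u_0u^\ell}M\sum_{\text{altered leaves}}\ \prod_{i\in\text{path}}y_i^2
\ \ge\ \frac{u_0y^2}{2M}\,e^{-2C_0/(1-\beta)}\,(Buy^2)^\ell=c_1e^{-2\gamma\ell},
\]
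where each path runs from the root to the leaf and $c_1>0$ is independent of $\ell$.

The values of $G_{11}$ at $x=0$ and $x=1$ therefore differ by at least $c_1e^{-2\gamma\ell}$. Choose the largest $\ell$ for which this exceeds $2\epsilon$. The algorithm cannot be correct on both models. It must therefore read at least $B^\ell/2\ge c_0\,\epsilon^{-\log B/(2\gamma)}$ rows. \qed

\end{document}
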